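\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,cite}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vp}{\vec{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Paren}[1]{\left(#1\right)}
\newcommand{\Abs}[1]{\left|#1\right|}
\DeclareMathOperator{\im}{Im}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\title{Data Amplification: The Sharp Threshold for Entropy Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{titlepage}
\maketitle
\thispagestyle{empty}
Hao and Orlitsky showed that an entropy estimator with $n$ samples can match,
on every discrete distribution, the mean absolute error of the empirical
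estimator with $\eps n\log n$ samples, up to an additive slack of order $\eps$.
We show that the slack can be made polynomially small in $n$ throughout their
range $\eps\le1$, and we determine the best possible slack for every $\eps$.

The answer is governed by a constant $\eps_*$, which is defined by an extremal
problem for entire functions and satisfies $4/3\le\eps_*<8/5$. The optimal slack
is asymptotic to $(\log n)/\sqrt{8\pi n}$ for $\eps<\eps_*/2$. It is
$n^{\eps/\eps_*-1+o(1)}$ between $\eps_*/2$ and $\eps_*$. Above $\eps_*$ it
converges to a positive limit, given by the same extremal problem. Thus $n$
samples can replace $\eps n\log n$ samples with vanishing loss if and only if
$\eps\le\eps_*$.
\end{titlepage}

\section{Introduction}

The Shannon entropy of a distribution on $k$ symbols can be estimated from about
$k/\log k$ samples, while the empirical estimator needs about
$k$~\cite{vv,wy,jvhw}. This comparison concerns the hardest distributions. Hao,
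Orlitsky, Suresh, and Wu~\cite{hosw} asked for a saving on all distributions at
once. Their $n$-sample estimator competes with the empirical estimator on
$n\sqrt{\log n}$ samples up to an additive slack, and they left open the
optimality of both the amplification factor and the slack.

Hao and Orlitsky~\cite{ho} raised the factor to $\eps\log n$ with a slack of
$\cO(\eps)$. The factor has the right order, but their worst-case slack vanishes
only when the factor is $o(\log n)$. In this paper we find the optimal tradeoff
for entropy. The results go beyond~\cite{ho} in three ways.

\paragraph{Vanishing slack}
With the full factor $\log n$, the slack drops from a constant to
$\cO(n^{-0.24})$. With the factor $0.65\log n$ it drops to
$\cO((\log n)/\sqrt n)$.

\paragraph{Exact threshold}
We characterize the largest factor compatible with a vanishing slack, including
its leading constant.

\paragraph{Matching lower bounds}
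In every regime, the slack that we achieve is matched by a lower bound that
holds for all estimators.

\medskip
We now make these statements precise. Logarithms are natural, and $\land$ and
$\lor$ denote minimum and maximum. Let $\Delta_k$ be the set of distributions on
$[k]=\{1,\ldots,k\}$. A distribution $\vp\in\Delta_k$ has entropy
$H(\vp):=-\sum_ip_i\log p_i$ and support size $S_{\vp}$. Sums over $i$ are taken
over the support. The \emph{mean absolute error} (MAE) of an estimator is
\[
L(\hat H,\vp,n):=\EE_{X^n\sim\vp}\bigl|\hat H(X^n)-H(\vp)\bigr|.
\]
The \emph{empirical estimator} $\hat H^E$ returns the entropy of the empirical
distribution. To our knowledge, the best competitive bound so far is the
following.

\begin{Lemma}[{\cite[Theorem 1]{ho}}]\label{lem:ho}
There is an absolute constant $c$ such that for all $n$ and $\eps\le1$, some
estimator $\hat H$ satisfies, for all $\vp$,
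\[
L(\hat H,\vp,n)\le L(\hat H^E,\vp,\eps n\log n)
+c\Paren{\eps\land\Paren{\frac{S_{\vp}}n+\frac1{n^{0.49}}}}.
\]
\end{Lemma}

Our results are stated in terms of an approximation problem. For $z>0$, let
\[
\psi(z):=\EE\log(1+\Poi(z)),\qquad \beta(z):=\psi(z)-\log z .
\]
A symbol of probability $p$ contributes about $p\,\beta(mp)$ to the bias of the
$m$-sample empirical estimator. For $\tau>0$, let $\cE_\tau$ be the space of
entire functions $G$ that are real on the real axis and satisfy
$|G(z)|=\cO(e^{\sigma\sqrt{|z|}})$ for every $\sigma>\tau$. In other words,
$G(w^2)$ has exponential type at most $\tau$. Define
\begin{equation}\label{eq:rho}
\rho(\eps):=\inf_{G\in\cE_{2/\sqrt\eps}}\ \sup_{z>0}\
\bigl(|G(z)-\log z|-\beta(z)\bigr),
\qquad
\eps_*:=\sup\{\eps>0:\rho(\eps)=0\}.
\end{equation}
We will show that $\rho$ is continuous and non-decreasing, and that
\begin{equation}\label{eq:range}
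4/3\le\eps_*<8/5 .
\end{equation}
Finally, let $V_m(\vp)$ be the variance of $\log(p_X\lor m^{-1})$ for
$X\sim\vp$. It is at most the varentropy $\Var(\log p_X)$, and also at most
$(\log m)^2/4$.

\begin{Theorem}[Competitive estimator]\label{thm1}
For every $\eta>0$ there is a constant $C_\eta$ such that for all $m\ge n\ge2$,
some estimator $\hat H$ satisfies, for all $\vp$,
\[
L(\hat H,\vp,n)\le L(\hat H^E,\vp,m)+\sqrt{\frac{V_m(\vp)}n}
+\frac{C_\eta}n\Paren{\log m+
\Paren{S_{\vp}\land\exp\frac{(1+\eta)m}{\eps_*n}}}.
\]
\end{Theorem}

The estimator uses neither $k$ nor $S_{\vp}$. Given the Taylor coefficients of
one fixed function, it takes $\cO(n)$ arithmetic operations. That function is a
minimizer in~\eqref{eq:rho}. The explicit function of Appendix~\ref{app:lower}
gives the same theorem with $4/3$ in place of $\eps_*$. Taking $\eta=0.01$, we
obtain a direct strengthening of Lemma~\ref{lem:ho}.

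\begin{Corollary}
There is an absolute constant $c$ such that for $1/\log n\le\eps\le1$ and all
$\vp$,
\[
L(\hat H,\vp,n)\le L\bigl(\hat H^E,\vp,\lceil\eps n\log n\rceil\bigr)
+c\Paren{\frac{\log n}{\sqrt n}+\frac{S_{\vp}\land n^{0.76\eps}}n}.
\]
\end{Corollary}

To describe what is best possible, define the \emph{optimal slack}
\[
R(n,m):=\sup_k\ \inf_{\hat H}\ \max_{\vp\in\Delta_k}
\Paren{L(\hat H,\vp,n)-L(\hat H^E,\vp,m)}.
\]
This definition lets the estimator know $k$. Our estimators do not, so the next
theorem also holds when $k$ is unknown.

\begin{Theorem}[Optimal slack]\label{thm2}
Let $n\to\infty$, and let $m\ge n$ satisfy $m/(n\log n)\to\eps\in[0,\infty]$.
\begin{enumerate}
\item[(a)] If $\eps<\eps_*/2$, then
$\displaystyle R(n,m)=\Paren{1-\sqrt{n/m}+o(1)}\frac{\log n}{\sqrt{8\pi n}}$.
\item[(b)] If $\eps_*/2\le\eps\le\eps_*$, then $R(n,m)=n^{\eps/\eps_*-1+o(1)}$.
\item[(c)] If $\eps_*\le\eps<\infty$, then $R(n,m)\to\rho(\eps)$.
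\item[(d)] If $\eps=\infty$, then
$\displaystyle R(n,m)=\Paren{\frac12+o(1)}\log\frac m{n\log n}$.
\end{enumerate}
In particular, $R(n,m)\to0$ if and only if $\eps\le\eps_*$.
\end{Theorem}

The proof of part (d) also determines the min-max MAE
$L_k(n):=\inf_{\hat H}\max_{\vp\in\Delta_k}L(\hat H,\vp,n)$ on very large
alphabets. The result halves the upper bound in~\cite[Corollary 1]{ho} and is
tight.

\begin{Corollary}\label{cor2}
If $n\to\infty$ and $k/(n\log n)\to\infty$, then
$L_k(n)=(\frac12+o(1))\log\frac k{n\log n}$.
\end{Corollary}

We do not have a closed form for $\eps_*$. We also do not determine the factor
$n^{o(1)}$ in part (b), or the exact order in part (a) when $m/n\to1$. The
properties other than entropy that appear in~\cite{ho} are not treated here.

\section{Outline and technique overview}

The estimator in~\cite{ho} approximates the \emph{mean} of the empirical
estimator, and its slack is the approximation error. We approximate the entropy
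itself and treat the empirical bias as an error allowance. Staying strictly
inside this allowance leaves a surplus on every symbol, and the surplus pays for
most of the variance.

Section~\ref{sec:tools} collects two probabilistic inequalities.
Section~\ref{sec:approx} analyzes the empirical estimator and
problem~\eqref{eq:rho}. Section~\ref{sec:est} turns a function $G\in\cE_\tau$
into an entropy estimator, using the same formula for small and large counts.
Section~\ref{sec:dev} shows that amplification by a factor $a$ multiplies the
variance of the nonlinear part of this estimator by about $e^{\tau^2a/4}$.
Section~\ref{sec:upper} deduces the upper bounds.

Section~\ref{sec:lower} proves the lower bounds. The dual of~\eqref{eq:rho}
yields two measures whose cosine transforms, in the variable $\sqrt z$, agree on
$[-\tau,\tau]$. We show that the resulting priors are indistinguishable from
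fewer than about $e^{\tau^2a/4}$ samples. The thresholds are sharp because the
two exponents coincide. Appendix~\ref{app} proves~\eqref{eq:range}.

Several ingredients have precedents. Unbiased estimation of an approximating
polynomial, paired with moment-matching priors, is the method of~\cite{wy,jvhw}.
Duality between linear estimators and lower bounds was developed by Valiant and
Valiant~\cite{vvlin} and by Polyanskiy and Wu~\cite{pw}. The latter combined it
with complex analysis to find exact exponents and phase transitions for
unseen-species problems. The Bessel functions $J_0(\tau\sqrt z)$, which lie in
$\cE_\tau$, occur in the analysis of Orlitsky, Suresh, and Wu~\cite{osw}.
Carneiro and Vaaler~\cite{cv} solved the $L^1$ problem of approximating
$\log|w|$ by functions of exponential type. Our explicit function uses
interpolation at the zeros of a Laguerre--P\'olya function, a standard device in
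that field~\cite{cl}.

Below, $c$ and $C$ are positive constants that may change from line to line.
They may depend on fixed objects such as $G$, $\eta$, and $\delta$, but never on
the sample sizes or on $\vp$.

\section{Probabilistic inequalities}\label{sec:tools}

Let $Z$ be standard normal. Let $d_W(X,Y):=\sup_f|\EE f(X)-\EE f(Y)|$, where $f$
ranges over $1$-Lipschitz functions. The mean central limit theorem gives the
following bound.

\begin{Lemma}[\cite{gold}]\label{lem:clt}
If $U$ is a finite sum of independent centered variables, each bounded by $b$ in
absolute value, then $d_W(U,\sqrt{\Var(U)}\,Z)\le b$.
\end{Lemma}

By passing from binomial to Poisson variables, the lemma also applies to
$U=\sum_ib_i(N_i-\EE N_i)$ with independent Poisson $N_i$ and $|b_i|\le b$.

For an entire function $F(x)=\sum_jc_jx^j$ of exponential type, define
$\hat F(N):=\sum_jc_jN^{\underline j}$, where $N^{\underline j}$ is the falling
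factorial. Let $\zeta$ have density $\pi^{-1}e^{-|\zeta|^2}$ on $\mathbb C$. The
next lemma is a form of the classical Poisson--Charlier expansion.

\begin{Lemma}\label{lem:gauss}
If $N\sim\Poi(x)$ and the $c_j$ are real, then $\EE\hat F(N)=F(x)$ and
\[
\EE[\hat F(N)^2]\le\EE|F(x+\sqrt x\,\zeta)|^2 .
\]
\end{Lemma}
\begin{proof}
The first claim follows from $\EE N^{\underline j}=x^j$ and absolute
convergence. Since $\EE[\zeta^j\bar\zeta^l]$ equals $j!$ for $j=l$ and vanishes
otherwise,
\[
\EE[N^{\underline r}N^{\underline s}]
=\sum_j\binom rj\binom sj j!\,x^{r+s-j}
=\EE\bigl[(x+\sqrt x\,\zeta)^r(x+\sqrt x\,\bar\zeta)^s\bigr].
\]
So the second claim holds with equality for polynomials. Truncate the Taylor
series, then apply Fatou's lemma on the left and dominated convergence on the
right.
\end{proof}

\section{Approximating the logarithm}\label{sec:approx}

\subsection{The error of the empirical estimator}

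Frullani's integral gives, for integers $N\ge0$,
\begin{equation}\label{eq:frullani}
\log(1+N)=\int_0^1\frac{1-(1-u)^N}{-\log(1-u)}\,du,
\qquad\text{and hence}\qquad
\psi(z)=\int_0^1\frac{1-e^{-zu}}{-\log(1-u)}\,du .
\end{equation}
In particular $\psi(0)=0$ and $0<\psi'\le1$. Jensen's inequality, applied to
$1+\Poi(z)$ and to its reciprocal, gives
\begin{equation}\label{eq:beta1}
0\le\beta(z)\le\log(1+1/z)\le1/z .
\end{equation}
Comparing derivatives and values at infinity, we find
\begin{equation}\label{eq:omega}
\beta(z)=\int_0^\infty e^{-zu}\omega(u)\,du,\qquad
\omega(u):=\begin{cases}1/u+1/\log(1-u),&0<u<1,\\ 1/u,&u\ge1.\end{cases}
\end{equation}
For $u<1$ we have
$\omega(u)=\int_0^1u^{-1}(1-(1-u)^s)\,ds=\frac12+\frac u{12}+\cdots$. The
coefficients of this series are non-negative and sum to $1$. Hence for all
$u>0$,
\begin{equation}\label{eq:omega2}
\frac12\land\frac1u\le\omega(u)\le
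\frac1u\land\Paren{\frac12+\frac u{12}+\frac{5u^2}{12}}.
\end{equation}
It follows that for each $\lambda>1$ there is $c_\lambda>0$ with
\begin{equation}\label{eq:beta2}
c_\lambda(1\land z^{-1})\le\beta(z)-\beta(\lambda z)\le\log\lambda .
\end{equation}
For the lower bound, restrict the integral for the difference to
$u\in[1/z,2/z]$. For the upper bound, use $\omega(u)\le1/u$.

Fix $\vp$. For real $M\ge1$, write $V_M:=V_M(\vp)$ and
\[
B_M:=\sum_ip_i\,\beta(Mp_i),\qquad T_M:=\sum_i(1\land Mp_i).
\]
The quantity $T_M$ is an effective support size, with
$1\le T_M\le S_{\vp}\land M$. Both $T_M$ and $V_M$ are non-decreasing in $M$,
while $T_M/M$ is non-increasing.

\begin{Lemma}\label{lem:emp}
For $m\ge2$ and $\hat H^E=\hat H^E(X^m)$,
\[
\bigl|H(\vp)-\EE\hat H^E-B_m\bigr|\le\frac2m,\qquad
d_W\Paren{H(\vp)-\hat H^E,\ B_m+\sqrt{V_m/m}\,Z}\le\frac C{\sqrt m}.
\]
In particular, $B_m-2/m\le L(\hat H^E,\vp,m)\le B_m+C(\log m)/\sqrt m$.
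\end{Lemma}
\begin{proof}
Let $J_i\sim\Bin(m-1,p_i)$. Then
$\EE\hat H^E=\log m-\sum_ip_i\EE\log(1+J_i)$, and by~\eqref{eq:frullani},
\[
\psi(mp_i)-\EE\log(1+J_i)
=\int_0^1\frac{(1-p_iu)^{m-1}-e^{-mp_iu}}{-\log(1-u)}\,du .
\]
The numerator lies between $-mp_i^2u^2e^{-mp_iu}$ and
$e^{-(m-1)p_iu}-e^{-mp_iu}$, and the denominator is at least $u$. So the
integral lies between $-1/m$ and $\log\frac m{m-1}\le2/m$. This proves the first
claim.

Let $N_i$ be the count of symbol $i$. Put $\ell_i:=\log(mp_i\lor1)$ and
$\Psi:=\sum_iN_i(\log N_i-\ell_i)$, so that
\[
\hat H^E=\log m-\frac1m\sum_{j=1}^m\ell_{X_j}-\frac\Psi m .
\]
Given $X_j=i$, deleting the $j$th sample decreases $\Psi$ by $\log Y$ plus a
number in $[0,1]$, where $Y$ is distributed as $(1+J_i)/(mp_i\lor1)$. We have
$\EE\log^2Y\le\EE[Y+1/Y]\le3$. The Efron--Stein inequality therefore gives
$\Var(\Psi)\le8m$. Applying Lemma~\ref{lem:clt} to the middle term proves the
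second claim.
\end{proof}

\subsection{The extremal problem}

We use two Phragm\'en--Lindel\"of principles~\cite{boas}, for functions
holomorphic in a region and continuous up to its boundary. A function of
exponential type in a quadrant is bounded if it is bounded on the boundary. A
function of exponential type at most $\tau$ in the upper half-plane, bounded by
$A$ on the real axis, is bounded by $Ae^{\tau\im w}$.

\begin{Lemma}\label{lem:rho}
The function $\rho$ is finite, non-negative, non-decreasing, and continuous. The
infimum in~\eqref{eq:rho} is attained.
\end{Lemma}
\begin{proof}
Non-negativity follows from $\beta(z)\to0$ as $z\to\infty$, and monotonicity
from the nesting of the spaces $\cE_\tau$. If $G\in\cE_\tau$ and $\lambda>1$,
then $G(z/\lambda)+\log\lambda$ lies in $\cE_{\tau/\sqrt\lambda}$.
With~\eqref{eq:beta2}, this gives
$\rho(\lambda\eps)\le\rho(\eps)+\log\lambda$. Appendix~\ref{app:lower} shows
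that $\rho(4/3)=0$, so $\rho$ is finite and continuous.

Along a minimizing sequence $G_j$, the functions $w^2G_j(w^2)/(w+\mathrm i)^4$
are uniformly bounded on the real axis by~\eqref{eq:beta1}. The half-plane
principle gives $|zG_j(z)|\le C(1+|z|)^2e^{\tau\sqrt{|z|}}$ on $\mathbb C$,
uniformly in $j$. By Montel's theorem, a subsequence converges to a minimizer.
\end{proof}

Appendix~\ref{app:upper} shows that $\eps_*$ is finite. Put
$\tau_*:=2/\sqrt{\eps_*}$. By the lemma, there is $G_*\in\cE_{\tau_*}$ with
\begin{equation}\label{eq:gstar}
|G_*(z)-\log z|\le\beta(z)\qquad\text{for all }z>0 .
\end{equation}
Call $G$ \emph{$\tau$-admissible} if $G\in\cE_\tau$ and $z|G(z)-\log z|$ is
bounded on $(0,\infty)$. Then $G_*$ is $\tau_*$-admissible, and its rescalings
$G_*(z/\lambda)+\log\lambda$ provide a $\tau$-admissible function for every
$\tau>0$.

\begin{Lemma}\label{lem:complex}
Let $G$ be $\tau$-admissible and $\sigma>\tau$. With principal branches, for all
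complex $z\ne0$,
\[
|zG(z)-z\log z|\le Ce^{\sigma|\im\sqrt z|},\qquad
|G(z)|\le C(1+|z|)e^{\sigma|\im\sqrt z|}.
\]
\end{Lemma}
\begin{proof}
The function $w^2(G(w^2)-2\log w)e^{\mathrm i\sigma w}$ has exponential type in
the first quadrant. It is bounded on the positive real axis by admissibility,
and on the positive imaginary axis because $\sigma>\tau$. So it is bounded in
the quadrant. Together with conjugation, this gives the first inequality. The
second follows from the first for $|z|\ge1$, and from continuity for $|z|\le1$.
\end{proof}

We will also use the cutoff
$\chi_\delta(z):=\sin^2(\delta\sqrt z)/(\delta^2z)$. It lies in $\cE_{2\delta}$,
and for $z>0$,
\begin{equation}\label{eq:chi}
0\le\chi_\delta(z)\le1\land(\delta^2z)^{-1},\qquad
1-\chi_\delta(z)\le\delta^2z .
\end{equation}

\section{A competitive entropy estimator}\label{sec:est}

Fix a $\tau$-admissible function $G(z)=\sum_jg_jz^j$, a number
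$\eta\in(0,1/5]$, and a real scale $M\ge n$. Set
\[
\kappa:=\eta/12,\qquad\nu:=(1-2\kappa)n,\qquad b:=M/\nu\ge1 .
\]
Draw $N\sim\Poi(\nu)$ conditioned on the event $A:=\{|N-\nu|\le\kappa n\}$. Let
$N_i$ be the count of symbol $i$ among the first $N$ samples, and define
\[
\hat H_{G,M}:=\log M+1-\frac1N
\Bigl(\nu+\sum_i\sum_{j=0}^{N_i-1}g_j\,b^jN_i^{\underline{j+1}}\Bigr).
\]
The double sum has $N$ terms, and the last $\lfloor\kappa n\rfloor$ samples are
never read. Averaging over $N$ would remove the randomization without
increasing the MAE.

The target of this estimator is $\theta_{G,M}:=\log M-\sum_ip_iG(Mp_i)$, which
satisfies
\begin{equation}\label{eq:bias}
H(\vp)-\theta_{G,M}=\sum_ip_i\bigl(G(Mp_i)-\log(Mp_i)\bigr).
\end{equation}
The following lemma, proved in the next section, describes the fluctuations
around the target.

\begin{Lemma}\label{lem:dev}
There are $C$ and $n_0$, depending only on $G$, $\tau$, and $\eta$, such that
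for all $M\ge n\ge n_0$ and all $\vp$,
\[
d_W\Paren{\hat H_{G,M}-\theta_{G,M},\ \sqrt{\frac{V_M}n}\,Z}
\le\eta\sqrt{\frac{V_M}n}
+\frac Cn\Paren{\log M+\sqrt{T_M}\,\exp\frac{(1+\eta)\tau^2M}{8n}}.
\]
\end{Lemma}

\section{Bounding the deviation of the estimator}\label{sec:dev}

We first work without conditioning on $A$. The counts are then independent, with
$N_i\sim\Poi(x_i)$ and $x_i:=\nu p_i$. The inner sum in $\hat H_{G,M}$ is
$\hat F(N_i)$ for $F(x):=xG(bx)$.

\subsection{Variance of a single symbol}

\begin{Lemma}\label{lem:var}
Let $\sigma>\tau$, $b\ge1$, $x>0$, and $\ell:=\log(bx\lor1)$. For
$J\sim\Poi(x)$,
\[
\Var\bigl(\hat F(J)-(\ell+1)J\bigr)\le C\,(1\land bx)\,e^{\sigma^2b/4},
\]
where $C$ depends only on $G$ and $\sigma$.
\end{Lemma}
\begin{proof}
Let $y:=x+\sqrt x\,\zeta$ and write $\sqrt y=u+\mathrm iv$. Then
\[
x|\zeta|^2=|y-x|^2=(u^2+v^2-x)^2+4xv^2 .
\]
Hence $|\im\sqrt y|\le|\zeta|/2$, whatever the value of $x$. Fix
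$\sigma'\in(\tau,\sigma)$. We apply Lemma~\ref{lem:complex} with $\sigma'$ at
the point $by$, and consider two cases.

\paragraph{Case 1:} $bx\ge1$. Adding the constant $x$ does not affect the
variance, and
\[
F(y)-(\ell+1)y+x=y\bigl(G(by)-\log(by)\bigr)+\bigl(y\log(y/x)-y+x\bigr).
\]
The first term has modulus at most $Ce^{\sigma'\sqrt b|\zeta|/2}$. Since
$|(1+w)\log(1+w)-w|\le C|w|^2$ on $\mathbb C$, taking $w=\zeta/\sqrt x$ bounds
the second by $C|\zeta|^2$.

\paragraph{Case 2:} $bx<1$. Now $\ell=0$, $|y|\le\sqrt x(1+|\zeta|)$, and
$1+b|y|\le2\sqrt b(1+|\zeta|)$. Therefore
\[
|F(y)-y|\le C\sqrt{bx}\,(1+|\zeta|)^2e^{\sigma'\sqrt b|\zeta|/2}.
\]

In both cases, Lemma~\ref{lem:gauss} bounds the variance by
\[
C(1\land bx)\int_0^\infty r(1+r)^4e^{\sigma'\sqrt b\,r-r^2}\,dr
\le C(1\land bx)\,b^{5/2}e^{\sigma'^2b/4}.
\]
The power of $b$ is absorbed on replacing $\sigma'$ by $\sigma$.
\end{proof}

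\subsection{Proving Lemma~\ref{lem:dev}}

Choose $\sigma>\tau$ with $\sigma^2/(1-2\kappa)\le(1+\eta)\tau^2$. Put
\[
\ell_i:=\log(Mp_i\lor1),\quad \bar\ell:=\sum_ip_i\ell_i,\quad
\bar g:=\sum_ip_iG(Mp_i),\quad Y_i:=\hat F(N_i)-(\ell_i+1)N_i .
\]
Since $\sum_i\EE Y_i=\nu(\bar g-\bar\ell-1)$, we have
$N(\theta_{G,M}-\hat H_{G,M})=U+U'$, where
\[
U:=\sum_i(\ell_i-\bar\ell)(N_i-x_i),\qquad
U':=\sum_i(Y_i-\EE Y_i)+(\bar\ell-\bar g)(N-\nu).
\]
Admissibility gives $|G(z)-\log(z\lor1)|\le C(1\land z^{-1})$. Hence
$|\bar\ell-\bar g|\le CT_M/M\le C\sqrt{T_M/\nu}$. With independence and
Lemma~\ref{lem:var}, this yields
\[
\EE|U'|\le C\sqrt{T_M}\,e^{\sigma^2b/8}.
\]
Also, $\Var(U)=\nu V_M$, and Lemma~\ref{lem:clt} gives
$d_W(U,\sqrt{\nu V_M}\,Z)\le\log M$.

Now condition on $A$. By Chebyshev's inequality,
$\PP(A^c)\le1/(\kappa^2n)\le1/2$ for $n\ge n_0$. For every $1$-Lipschitz $f$,
\[
\bigl|\EE[f(U)\mid A]-\EE f(U)\bigr|
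=\frac{|\mathrm{Cov}(f(U),\mathbf 1_A)|}{\PP(A)}
\le2\sqrt{\nu V_M\,\PP(A^c)}\le C\log M .
\]
On $A$ we have $(1-3\kappa)n\le N\le n$, and so
\[
\Abs{\theta_{G,M}-\hat H_{G,M}-U/n}\le(4\kappa|U|+2|U'|)/n .
\]
The conditional mean of the right side is at most
$8\kappa\sqrt{V_M/n}+4\,\EE|U'|/n$. Finally, replacing $\sqrt{\nu V_M}/n$ by
$\sqrt{V_M/n}$ costs at most $2\kappa\sqrt{V_M/n}$. Adding these errors and
using the symmetry of $Z$ proves the lemma. \qed

\section{Bounding the slack from above}\label{sec:upper}

\subsection{Proving Theorem~\ref{thm1}}

For bounded $n$ the estimator $0$ suffices, because $\hat H^E\le\log m$. So let
$n$ be large and $\eta\le1/5$. Put $a:=m/n$ and
\[
K:=\exp\frac{(1+\eta)^2a}{\eps_*},\qquad
\Pi:=\sqrt{\frac{V_m}n}+\frac{C\log m}n .
\]

\paragraph{The amplified estimator}
Let $M:=(1+\eta)m$ and $\hat H_+:=\hat H_{G_*,M}$, with target $\theta_+$.
By~\eqref{eq:bias}, \eqref{eq:gstar}, and~\eqref{eq:beta2},
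\begin{equation}\label{eq:surplus}
|\theta_+-H(\vp)|\le B_M\le B_m-cT_m/m .
\end{equation}
We have $T_M\le2T_m$. The variables defining $V_M$ and $V_m$ differ by at most
$1$, and only on symbols of total mass at most $T_m/m$. Thus
$|\sqrt{V_M}-\sqrt{V_m}|\le\sqrt{T_m/m}$, and Lemma~\ref{lem:dev} gives
\begin{equation}\label{eq:plusdev}
d_W\Paren{\hat H_+-\theta_+,\ \sqrt{V_m/n}\,Z}
\le\eta\sqrt{V_m/n}+\frac Cn\Paren{\log m+\sqrt{KT_m}}.
\end{equation}
Since $\EE|Z|+\eta\le1$, the AM--GM inequality yields
\begin{equation}\label{eq:plus}
L(\hat H_+,\vp,n)\le B_m+\Pi-\frac{cT_m}m+\frac{C\sqrt{KT_m}}n
\le B_m+\Pi-\frac{cT_m}{2m}+\frac{CaK}n .
\end{equation}

\paragraph{Adapting to small supports}
Let $\hat H_-:=\hat H_{G_*,n}$. By~\eqref{eq:beta1} and~\eqref{eq:beta2},
$B_n-B_m\le\sum_i(n^{-1}\land p_i\log a)\le T_m/n$. Since $\sqrt{T_n}\le T_m$,
Lemma~\ref{lem:dev} gives
\[
L(\hat H_-,\vp,n)\le B_m+\Pi+CT_m/n .
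\]
Let $D$ be the number of distinct symbols among the last
$n_1:=\lfloor\kappa n\rfloor$ samples. It is independent of both estimators.
Define $\hat H:=\hat H_-$ if $D\le aK$, and $\hat H:=\hat H_+$ otherwise. Then
\[
L(\hat H,\vp,n)\le B_m+\Pi
+\frac Cn\bigl(aK\,\PP(D>aK)+T_m\,\PP(D\le aK)\bigr).
\]
The first term in parentheses is at most $S_{\vp}\land aK$, because
$D\le S_{\vp}$. For the second, note that $\EE D\ge T_{n_1}/2\ge cT_m/a$. The
events that different symbols appear are negatively correlated, so
$\Var(D)\le\EE D$. Chebyshev's inequality then gives
$\EE D\cdot\PP(D\le aK)\le4\lor2aK$. Hence the second term is at most
$S_{\vp}\land Ca^2K$.

Finally, $a^2K\le C\exp((1+3\eta)a/\eps_*)$, and
$B_m\le L(\hat H^E,\vp,m)+2/m$ by Lemma~\ref{lem:emp}. Replacing $\eta$ by
$\eta/3$ completes the proof. \qed

\subsection{The upper bounds in Theorem~\ref{thm2}}

\paragraph{Part (a)}
Use $\hat H_+$, with $\eta$ so small that $aK\le n^{1/2-c}$ for large $n$. If
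$T_m>\sqrt n\log^3n$, the negative term in~\eqref{eq:plus} dominates, and
$L(\hat H_+,\vp,n)\le L(\hat H^E,\vp,m)$ for large $n$.

Otherwise, $\sqrt{KT_m}=o(\sqrt n)$. The quantity $\EE|u+vZ|$ increases with
$|u|$ and is $\sqrt{2/\pi}$-Lipschitz in $v$. So~\eqref{eq:surplus},
\eqref{eq:plusdev}, and Lemma~\ref{lem:emp} give
\[
L(\hat H_+,\vp,n)-L(\hat H^E,\vp,m)
\le\sqrt{\frac{2V_m}\pi}\Paren{\frac1{\sqrt n}-\frac1{\sqrt m}}
+\eta\sqrt{\frac{V_m}n}+\frac C{\sqrt n}.
\]
Let $s:=\sqrt n\log^5n$, which is at most $m$ for large $n$. The symbols with
$p_i<1/s$ have total mass at most $T_m/s\le\log^{-2}n$. All other symbols have
$\log p_i\in[-\log s,0]$. Taking the second moment about $-\frac12\log s$, we
get
\[
V_m\le\tfrac14\log^2s+\cO(1)=\Paren{\tfrac1{16}+o(1)}\log^2n .
\]
Since $\eta$ is arbitrarily small, the upper bound follows.

\paragraph{Part (b)}
This is immediate from Theorem~\ref{thm1}.

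\paragraph{Part (c)}
Fix $\eps'>\eps$ and let $\tau':=2/\sqrt{\eps'}$. Let $G_1$ attain
$\rho(\eps')$, and let $G_0$ be $\tau'$-admissible with
$|G_0(z)-\log z|\le C_0/z$. By~\eqref{eq:chi}, the function
$G:=\chi_\delta G_1+(1-\chi_\delta)G_0$ is $(\tau'+2\delta)$-admissible and
satisfies
\[
|G(z)-\log z|\le\beta(z)+\rho(\eps')+C_0\delta^2 .
\]
Take $\delta$ and $\eta$ so small that $(1+\eta)(\tau'+2\delta)^2\eps<4$. Since
$T_m\le m$, Lemma~\ref{lem:dev} gives $\EE|\hat H_{G,m}-\theta_{G,m}|=o(1)$
uniformly in $\vp$. By~\eqref{eq:bias} and Lemma~\ref{lem:emp},
$\limsup R(n,m)\le\rho(\eps')+C_0\delta^2$. Let $\delta\to0$ and then
$\eps'\to\eps$.

\paragraph{Part (d)}
Let $M:=n\log n$. Because $\eps_*>1$, Lemma~\ref{lem:dev} gives
$\EE|\hat H_{G_*,M}-\theta_{G_*,M}|=o(1)$ for small $\eta$. The function
$G_*-\psi$ is bounded on $[0,\infty)$, so
$\theta_{G_*,M}=H(\vp)-B_M+\cO(1)$. By~\eqref{eq:beta2},
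$0\le B_M\le B_m+\log(m/M)$. Therefore the estimator
$\hat H_{G_*,M}+\frac12\log(m/M)$ has MAE at most
$B_m+\frac12\log(m/M)+\cO(1)$, as required. Taking $m=k$ and noting that
$B_k\le1$ on $\Delta_k$ gives the upper bound in Corollary~\ref{cor2}.

\section{Bounding the slack from below}\label{sec:lower}

Call two probability measures $\mu_0,\mu_1$ on $[0,\infty)$ a
\emph{$\tau$-pair} if $\log(1+z)$ is integrable under both and
\[
\int\cos(\xi\sqrt z)\,d\mu_0(z)=\int\cos(\xi\sqrt z)\,d\mu_1(z)
\qquad\text{for all }\xi\in[-\tau,\tau].
\]

\subsection{The dual problem}

\begin{Lemma}\label{lem:dual}
If $0<r<\rho(4/\tau^2)$, there is a $\tau$-pair such that
\[
\int(\log z-\beta(z))\,d\mu_0(z)-\int\psi(z)\,d\mu_1(z)>2r .
\]
\end{Lemma}
\begin{proof}
By continuity, choose $\tau_0>\tau$ with $\rho_0:=\rho(4/\tau_0^2)>r$. Fix a
$\tau$-admissible $G_0$. Let $\mathcal C$ be the Banach space of real continuous
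functions on $[0,\infty)$ that vanish at infinity, and let
\[
\mathcal K:=\Bigl\{f\in\mathcal C:\
\sup_{z>0}\bigl(|G_0(z)+f(z)-\log z|-\beta(z)\bigr)<\rho_0\Bigr\}.
\]
This set is open and convex, and it contains $\psi-G_0$. By the definition of
$\rho_0$, it is disjoint from the subspace $\mathcal C\cap\cE_{\tau_0}$. The
Hahn--Banach and Riesz theorems give a signed measure $\mu=\mu_+-\mu_-$ of total
variation norm $1$ that annihilates this subspace and is positive on
$\mathcal K$.

For $j\ge1$ and continuous $\varphi:[0,\infty)\to[0,1]$, consider
$f:=\psi-G_0-\varphi\cdot(2\beta\land j)$, with $\beta(0):=\infty$. Then
$f\in\mathcal C$ and $|G_0+f-\log|\le\beta$. So $\mathcal K$ contains the open
ball of radius $\rho_0$ about $f$, and hence $\int f\,d\mu\ge\rho_0$. Let
$\varphi$ tend in $L^1(|\mu|)$ to the indicator of the positive set in a Hahn
decomposition of $\mu$, and then let $j\to\infty$. We obtain
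\[
\int(\psi-G_0)\,d\mu-2\int\beta\,d\mu_+\ge\rho_0 .
\]
In particular, $\beta$ is $\mu_+$-integrable. By dominated convergence, the left
side still exceeds $r$ if both integrands are multiplied by $\chi_\delta$, for
some small $\delta\le(\tau_0-\tau)/2$.

The measure $\mu$ annihilates $\chi_\delta G_0$, and also
$\chi_\delta(z)\cos(\xi\sqrt z)$ for $|\xi|\le\tau$. Thus
\[
\int(\psi-2\beta)\chi_\delta\,d\mu_+-\int\psi\chi_\delta\,d\mu_->r,
\]
and the measures $\chi_\delta\mu_+$ and $\chi_\delta\mu_-$ have a common mass in
$(0,1/2]$. By~\eqref{eq:chi}, they have finite first moments. Normalize them to
get $\mu_0$ and $\mu_1$, and note that $\psi-2\beta=\log-\beta$.
\end{proof}

\subsection{Closeness of the Poisson mixtures}

\begin{Lemma}\label{lem:mix}
For every $\tau$-pair, every $b>0$, and every integer $j\ge0$,
\[
\Abs{\int e^{-z/b}\frac{(z/b)^j}{j!}\,d(\mu_0-\mu_1)(z)}\le3e^{-\tau^2b/8}.
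\]
\end{Lemma}
\begin{proof}
The Fourier transform of $e^{-w^2}w^{2j}/j!$ is
\[
\phi_j(\xi)=\frac{(-1)^j\sqrt\pi}{4^jj!}\,\mathsf H_{2j}(\xi/2)\,e^{-\xi^2/4},
\]
where $\mathsf H_l$ is the Hermite polynomial. The inequality
$|\mathsf H_l(x)|\le\sqrt{2^ll!}\,e^{x^2/2}$ of~\cite{indritz}, together with
$\binom{2j}j\le4^j$, gives $|\phi_j(\xi)|\le\sqrt\pi e^{-\xi^2/8}$. By Fourier
inversion, the integral in the lemma equals
\[
\frac1{2\pi}\int_{\mathbb R}\phi_j(\xi)
\int\cos\bigl(\xi\sqrt{z/b}\bigr)\,d(\mu_0-\mu_1)(z)\,d\xi .
\]
The inner integral is at most $2$ in absolute value and vanishes for
$|\xi|\le\tau\sqrt b$. The whole expression is therefore at most
$\sqrt8\,\PP(2|Z|>\tau\sqrt b)\le3e^{-\tau^2b/8}$ in absolute value.
\end{proof}

\subsection{Constructing the priors}

\begin{Lemma}\label{lem:prior}
Fix a $\tau$-pair and $\delta\in(0,1)$. Let $a$, $m$, and $t,z_0\in(0,1]$ depend
on $n$ in such a way that
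\[
a=\Theta(\log n),\qquad\lambda:=\frac m{an}\ge1,\qquad
n^{1/2+\delta}\le tn\le e^{(1-\delta)\tau^2a/4}.
\]
For $s\in\{0,1\}$, put $h_s:=\int\log(z+z_0)\,d\mu_s$ and
$\beta_s:=\int\beta(\lambda(z+z_0))\,d\mu_s$. Let $\Lambda:=1+\log(1/z_0)$.
Then, as $n\to\infty$,
\[
2R(n,m)\ge t\bigl(h_0-h_1-\beta_0-\beta_1-o(\Lambda)\bigr).
\]
Moreover, $2L_k(n)\ge t(h_0-h_1-o(\Lambda))$ for $k\ge2na/z_0$.
\end{Lemma}
\begin{proof}
The proof has four steps.

\paragraph{Step 1: the law of a weight.}
Let $w_s:=\int e^{-\delta z/a}\,d\mu_s$, which tends to $1$. Define $Y_s$ as
follows. With probability $1-1/a$, draw $z$ from
$w_s^{-1}e^{-\delta z/a}\,d\mu_s(z)$ and set $Y_s:=z/a$. With probability $1/a$,
let $Y_s$ be exponential with rate $\delta$. Let $\pi_s$ be the law of
$\Poi(Y_s)$. The exponential component ensures that
$\pi_s(j)\ge\delta(1+\delta)^{-j-1}/a$.

Lemma~\ref{lem:mix} with $b=a/\delta$ and $j=0$ gives
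$|w_0-w_1|\le3e^{-\tau^2a/8}$. Applying it again with $b=a/(1+\delta)$ gives
\[
|\pi_0(j)-\pi_1(j)|\le C(1+\delta)^{-j}e^{-\tau^2a/(8(1+\delta))}.
\]
Since $1/(1+\delta)>1-\delta$,
\begin{equation}\label{eq:hell}
\sum_j\Paren{\sqrt{\pi_0(j)}-\sqrt{\pi_1(j)}}^2
\le\sum_j\frac{(\pi_0(j)-\pi_1(j))^2}{\pi_0(j)}
\le Ca\,e^{-\tau^2a/(4(1+\delta))}=o\Paren{\frac1{tn}}.
\end{equation}
Let $W_s:=Y_s+z_0/a$, and let $\pi_s'$ be the law of $\Poi(W_s)$. Each $\pi_s'$
is the convolution of $\pi_s$ with the same Poisson law. By data processing, the
Hellinger bound~\eqref{eq:hell} also holds for $\pi_0'$ and $\pi_1'$.

Both $|\log(z+z_0)|$ and $\beta(\lambda(z+z_0))$ are at most
$\Lambda+\log(1+z)$. So $h_s,\beta_s=\cO(\Lambda)$, and dominated convergence
gives
\begin{equation}\label{eq:means}
\EE\log(aW_s)=h_s+o(\Lambda),\qquad\EE\beta(mW_s/n)=\beta_s+o(\Lambda).
\end{equation}
Here the exponential component contributes only $\cO((\Lambda+\log a)/a)$.

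\paragraph{Step 2: the priors.}
Let $\nu:=n+n^{3/4}$. Under prior $s$, let $\{x_i\}$ be a Poisson point process
with intensity $t\nu x^{-1}\PP(W_s\in dx)$. Add one fixed weight
$x_\star:=(1-t)\nu$. Divide all weights by their sum $\Sigma$ to obtain $\vp$.
The total intensity is at most $\nu a/z_0$. So for any $k\ge2na/z_0$, with
probability tending to $1$ we may regard $\vp$ as an element of $\Delta_k$.

A sum $\sum_ix_if(x_i)$ has mean $t\nu\,\EE f(W_s)$ and variance
$t\nu\,\EE[W_sf(W_s)^2]$. Take $f(x)$ to be $1$, $\log x$, or $\beta(mx/n)$. In
each case $xf(x)^2\le C(1+x^2)$, and $\EE W_s^2=\cO(1)$ because of the factor
$e^{-\delta z/a}$. Each of the three sums is therefore within $\cO_P(\sqrt n)$
of its mean. In particular, $\Sigma=\nu+\cO_P(\sqrt n)$. Now
\[
H(\vp)=\log\Sigma-\frac1\Sigma\Bigl(x_\star\log x_\star+\sum_ix_i\log x_i\Bigr).
\]
Using~\eqref{eq:means} and $t\ge n^{\delta-1/2}$, we get
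\begin{equation}\label{eq:concH}
H(\vp)=H_s+o_P(t\Lambda),\qquad
H_s:=\log\nu-\frac{x_\star\log x_\star}\nu+t\log a-th_s .
\end{equation}
In $B_m$, the weight $x_\star$ contributes at most $1/m$. The other weights have
total probability $t(1+o_P(1))$. By~\eqref{eq:beta2}, $\beta(mx_i/\Sigma)$ and
$\beta(mx_i/n)$ differ by at most $|\log(\Sigma/n)|=o_P(1)$. Hence
Lemma~\ref{lem:emp} gives
\begin{equation}\label{eq:concL}
L(\hat H^E,\vp,m)\le t\beta_s+o_P(t\Lambda).
\end{equation}

\paragraph{Step 3: indistinguishability.}
The \emph{profile} of a sample records, for each $j\ge1$, the number of symbols
that appear $j$ times. Give each weight $x$ an independent $\Poi(x)$ count.
Conditionally on the weights, these are the counts of $N\sim\Poi(\Sigma)$
samples from $\vp$.

By the marking theorem, the numbers of points $x_i$ with count $j=1,2,\ldots$
are independent Poisson variables with means $t\nu\,\pi_s'(j-1)/j$. The
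Hellinger affinity of $\Poi(u)$ and $\Poi(v)$ is
$\exp(-\frac12(\sqrt u-\sqrt v)^2)$. So by~\eqref{eq:hell}, the affinity of the
two product laws tends to $1$. The count of $x_\star$ is independent of the rest
and has the same law under both priors. Thus the two laws of the profile of
$X^N$ are at total variation distance $o(1)$.

We have $\PP(N\ge n)\to1$. On this event, the profile of $X^n$ arises from that
of $X^N$ by uniform subsampling, which does not depend on $\vp$. The two laws of
the profile of $X^n$ are therefore also at distance $o(1)$.

\paragraph{Step 4: the two-point bound.}
Average an estimator over all permutations of the symbols and of the sample
positions. By convexity, this increases neither its worst-case MAE nor its
worst-case slack. So we may assume that it depends only on the profile.

Condition each prior on the event that $\vp\in\Delta_k$ and
that~\eqref{eq:concH} and~\eqref{eq:concL} hold with a suitable deterministic
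error $o(t\Lambda)$. This event has probability $1-o(1)$, so the profile laws
remain at distance $o(1)$. Writing $\EE_s$ for expectation under the conditioned
prior $s$,
\[
\EE_0|\hat H-H_0|+\EE_1|\hat H-H_1|\ge(1-o(1))|H_1-H_0|
\ge t\bigl(h_0-h_1-o(\Lambda)\bigr).
\]
With~\eqref{eq:concH}, this proves the bound on $L_k(n)$.
Subtracting~\eqref{eq:concL} for $s=0,1$ proves the bound on $R(n,m)$.
\end{proof}

\subsection{Proving Theorem~\ref{thm2}}

It remains to prove the lower bounds.

\paragraph{Part (a)}
As in~\cite{wy}, we vary the mass of a uniform tail. Let
$s:=\lceil\sqrt n\rceil$, fix $A>0$, and consider
\[
\vp=\Paren{1-t,\frac ts,\ldots,\frac ts},\qquad
t=\frac12+\frac u{2\sqrt n},\qquad|u|\le A .
\]
Then $H(\vp)=\log2+t\log s+\cO(1/n)$. Also, $B_m\le(s+1)/m$ and
$\sqrt{V_m}\le\frac14\log n+\cO(1)$. Lemma~\ref{lem:emp} gives
\[
L(\hat H^E,\vp,m)\le\frac{\log n}{\sqrt{8\pi m}}+\cO(n^{-1/2}).
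\]
The number of tail samples is $\Bin(n,t)$ and is sufficient for $u$. For this
model, the local asymptotic minimax theorem~\cite[Theorem 8.11]{vdv} states that
\[
\lim_{A\to\infty}\ \liminf_{n\to\infty}\ \inf_{\hat u}\ \sup_{|u|\le A}
\EE|\hat u-u|\ge\EE|Z|=\sqrt{2/\pi}.
\]
Multiplying by $(\log s)/(2\sqrt n)$ and subtracting the empirical error, we get
\begin{equation}\label{eq:param}
R(n,m)\ge\Paren{1-\sqrt{n/m}-o(1)}\frac{\log n}{\sqrt{8\pi n}}
\qquad\text{for all }m\ge n .
\end{equation}

\paragraph{Part (b)}
For $\eps=\eps_*/2$, use~\eqref{eq:param}. Otherwise, take any
$\alpha\in(1/2,\eps/\eps_*)$ and choose $\tau<\tau_*$ with
$\tau^2\eps/4>\alpha$. Then $\rho(4/\tau^2)>0$. Fix $r\in(0,\rho(4/\tau^2))$ and
take the pair from Lemma~\ref{lem:dual}. Apply Lemma~\ref{lem:prior} with
$a=m/n$, $t=n^{\alpha-1}$, and small constants $\delta$ and $z_0$. The function
$\log-\beta$ is increasing and $\psi=\log+\beta$ is $1$-Lipschitz, so
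\begin{equation}\label{eq:gap}
(h_0-\beta_0)-(h_1+\beta_1)\ge2r-z_0 .
\end{equation}
Hence $R(n,m)\ge cn^{\alpha-1}$ for large $n$. Let $\alpha\to\eps/\eps_*$.

\paragraph{Part (c)}
For $\eps=\eps_*$ we have $\rho(\eps)=0$, and~\eqref{eq:param} suffices.
Otherwise, take $\tau\in(2/\sqrt\eps,\tau_*)$ and $r\in(0,\rho(4/\tau^2))$.
Since $\tau^2\eps/4>1$, we may repeat the argument of part (b) with $t=1$.
By~\eqref{eq:gap}, $\liminf R(n,m)\ge r-z_0/2$. Let $z_0\to0$, then
$r\to\rho(4/\tau^2)$, and then $\tau\to2/\sqrt\eps$.

\paragraph{Part (d)}
We use P\'olya's example of two characteristic functions that agree on an
interval. Let $P_A$ be the law with density $(1-\cos Aw)/(\pi Aw^2)$, whose
characteristic function is $(1-|\xi|/A)\lor0$. Fix $\eta\in(0,1)$. Let $\mu_0$
be the law of $w^2$ for $w\sim P_{3/\eta}$. Let $\mu_1$ be the law of $w^2$,
where $w=0$ with probability $1-\eta$ and $w\sim P_3$ otherwise. Both cosine
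transforms equal $1-\eta|\xi|/3$ on $[-3,3]$, so this is a $3$-pair.

Apply Lemma~\ref{lem:prior} with $a=\log n$, $t=1$, $\delta=1/2$, and
$z_0=1/\lambda$, where $\lambda=m/(n\log n)\to\infty$. Then $\beta_s\le1$, and
dominated convergence gives $h_s/\log\lambda\to-\mu_s(\{0\})$. Hence
$2R(n,m)\ge(1-\eta-o(1))\log\lambda$. Letting $\eta\to0$ completes the proof of
Theorem~\ref{thm2}. The same choices with $m=\lfloor k/2\rfloor$ give the lower
bound in Corollary~\ref{cor2}. \qed

\appendix
\section{Bounding the threshold}\label{app}

\subsection{An explicit function: $\eps_*\ge4/3$}\label{app:lower}

We construct $G\in\cE_{\sqrt3}$ with $|G(z)-\log z|\le\beta(z)$ for all $z>0$.
Let
\[
Q(z):=\cos\sqrt{3z-9/2}=Q(0)\prod_{j\ge1}\Paren{1-\frac z{z_j}},\qquad
z_j:=\frac32+\frac{(j-1/2)^2\pi^2}3,
\]
and define
\[
G(z):=\int_0^\infty\Paren{\frac1{s+1}-\frac{1-Q(z)/Q(-s)}{s+z}}ds .
\]
The integrand is entire in $z$. On the disk $|z|\le r$, the product formula
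bounds $|Q|$ and $|Q'|$ by $CQ(-r)$. For $s\le2r+1$, bounding the difference
quotient of $Q$ by its derivative shows that the integrand is at most $CQ(-r)$
in modulus. For $s>2r+1$ it is at most $C(1+r)/s^2+CQ(-r)/Q(-s)$. So $G$ is
entire, $|G(z)|\le C(1+|z|)Q(-|z|)$, and $G\in\cE_{\sqrt3}$. For $z>0$,
\[
E(z):=G(z)-\log z=Q(z)\int_0^\infty\frac{ds}{(s+z)Q(-s)} .
\]
With $u_0:=3/\sqrt2$,
\begin{equation}\label{eq:I}
I:=\int_0^\infty\frac{ds}{Q(-s)}=\frac23\int_{u_0}^\infty\frac{u\,du}{\cosh u}
<\frac43(1+u_0)e^{-u_0}=0.4988\ldots<\frac12 .
\end{equation}
We will use the values $Q(1)=1.848\ldots$, $Q(0)=4.231\ldots$, and
$Q(-1)=7.765\ldots$. Let $\Xi$ be a positive random variable with
\[
\PP(\Xi>r)=q(r):=\frac{Q(0)}{Q(-r)}=\prod_j\Paren{1+\frac r{z_j}}^{-1}.
\]
Then $\EE\,\Xi=Q(0)I<2.116$.

Next, $\beta(z)\ge1/(2z)$ for $z\ge1$. Indeed, $\omega(u)-1/2$ has the sign of
$2-u$, so by~\eqref{eq:omega} the function $e^{2z}(\beta(z)-1/(2z))$ is
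non-decreasing. It is positive at $z=1$, because
$\beta(1)\ge e^{-1}(\log2+\frac12\log3+\frac16\log4)>0.54$. We now consider
three ranges of $z$.

\paragraph{Case 1:} $z\ge3/2$. Here $|Q(z)|\le1$, and~\eqref{eq:I} gives
$|E(z)|\le1/(2z)$.

\paragraph{Case 2:} $1\le z\le3/2$. By Jensen's inequality,
\[
E(1)=\frac{Q(1)}{Q(0)}\,\EE\log(1+\Xi)<0.4371\cdot\log3.116<\frac12 .
\]
The function $-Q'/Q=\sum_j(z_j-z)^{-1}$ increases on this range. At $z=1$ it
equals $\sqrt{3/2}\,\tanh\sqrt{3/2}>1$. So $zQ(z)$ decreases, and
$0<zE(z)\le E(1)<1/2$.

\paragraph{Case 3:} $0<z\le1$. Here $E(z)>0$, so it suffices to prove
$G(z)\le\psi(z)$. The product formula gives $Q(z)/Q(z-r)\le q(r)$ for $r>0$.
Substituting $r=s+z$, we get
\begin{equation}\label{eq:case3}
G(z)\le\log z+\int_z^\infty\frac{q(r)}r\,dr=\EE\log(\Xi\lor z)
=\EE\log\Xi+\int_0^z\frac{1-q(r)}r\,dr .
\end{equation}

We first show that $\EE\log\Xi<0$. Write $3\Xi=Y(2u_0+Y)$ with $Y>0$, and let
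$c_0:=e^{-2u_0}<0.0144$. Then
\[
\PP(Y>y)=\frac{\cosh u_0}{\cosh(u_0+y)}\le e^{-y}+c_0(e^{-y}-e^{-3y}).
\]
Hence $\EE Y\le1+2c_0/3$ and $\EE\log Y\le-\gamma+c_0\log3$, where $\gamma$ is
Euler's constant. By Jensen's inequality,
\[
\EE\log(3\Xi)\le-0.5772+0.0159+\log5.2523<1.098<\log3 .
\]

We now bound the last integral in~\eqref{eq:case3}. The function $q$ is the
Laplace transform of a sum of independent exponential variables. So $(1-q(r))/r$
is the Laplace transform of a tail probability, and is log-convex.
By~\eqref{eq:frullani}, $\psi'$ is log-convex too, with $\psi'(0)=\log2$ and
$\psi''(0)=-\log(4/3)$. Therefore
\[
\psi'(r)\ge f(r):=(\log2)\exp\Paren{-\frac{\log(4/3)}{\log2}\,r}.
\]
At $r=0$, the function $(1-q(r))/r$ has the limit
$(\tanh u_0)/\sqrt2<0.688<f(0)$. At $r=1$ it is less than $0.456$, while
$f(1)>0.457$. Since $\log f$ is affine, log-convexity gives
$(1-q(r))/r\le f(r)\le\psi'(r)$ on $(0,1]$. With~\eqref{eq:case3}, this yields
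$G(z)\le\psi(z)$. \qed

\subsection{A quadrature identity: $\eps_*<8/5$}\label{app:upper}

Suppose that $\rho(\eps)=0$, and let $\tau:=2/\sqrt\eps$. By
Lemma~\ref{lem:rho}, there is $G\in\cE_\tau$ such that $E:=G-\log$ satisfies
$|E|\le\beta$. In particular, $G(0)\le\psi(0)=0$. Put $g(w):=G(w^2)$,
$h:=\pi/\tau$, and
\[
d(w):=g(w+h)-2g(w)+g(w-h).
\]
The function $d$ has exponential type at most $\tau$ and is $\cO(w^{-2})$ on the
real axis. By the Paley--Wiener theorem, its Fourier transform, which is
continuous, vanishes for $|\xi|\ge\tau$. Also $\int_{\mathbb R}d=0$, since the
integral telescopes and $g(w+h)-g(w)\to0$ as $|w|\to\infty$. Poisson summation
gives $\sum_{j\in\mathbb Z}d(2jh)=0$. Equivalently,
\[
g(0)+2\sum_{l=1}^{2J}(-1)^lg(lh)-g((2J+1)h)\to0\qquad\text{as }J\to\infty .
\]
Substitute $g(lh)=2\log(lh)+E(l^2h^2)$. By Wallis' product, the logarithmic
terms converge to $2\log(\pi/(2h))=-\log\eps$. Hence
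\[
\log\eps=G(0)+2\sum_{l\ge1}(-1)^lE(l^2h^2)
\le2\sum_{l\ge1}\beta\Paren{\frac{\eps\pi^2l^2}4}.
\]
By~\eqref{eq:omega} and~\eqref{eq:omega2},
$\beta(z)\le\frac1{2z}+\frac1{12z^2}+\frac5{6z^3}$. Summing over $l$ gives
\[
\log\eps\le\frac2{3\eps}+\frac4{135\eps^2}+\frac{64}{567\eps^3}.
\]
At $\eps=8/5$ the left side exceeds $0.47$ and the right side is less than
$0.46$. So $\rho(8/5)>0$, and the monotonicity and continuity of $\rho$ give
$\eps_*<8/5$. \qed

\end{document}
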